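\documentclass{amsart}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\maC{\mathcal C}
\newcommand\maE{\mathcal E}
\newcommand\maK{\mathcal K}
\newcommand\maL{\mathcal L}
\newcommand\maO{\mathcal O}
\newcommand\maP{\mathcal P}
\newcommand\maZ{\mathcal Z}
\newcommand\Sg{\mathfrak S}
\newcommand\alt{\mathrm{alt}}
\newcommand\cohom{\operatorname{H}}
\newcommand\HH{\operatorname{HH}}
\newcommand\HC{\operatorname{HC}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Res{\operatorname{Res}}
\newcommand\rk{\operatorname{rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Homology for Sklyanin algebras]
{Traces and homology for Sklyanin algebras of every dimension}
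\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Hochschild and cyclic homology of the Sklyanin
algebra $Q_n(E,\tau)$, in every degree and every weight, for all
$n\ge 3$, all complex elliptic curves $E$, and all $\tau$ outside a
countable set. The answer was previously known for $n=3$ and $n=4$. We
first identify the Poisson homology of weight $m$ of the classical
limit with the longitudinal de Rham cohomology of a linear foliation
of $E^m$. We then compute it by two homogeneity arguments and a Gysin
complex. In particular, we find the number of independent traces on
$Q_n(E,\tau)$ in each weight.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper carries over to elliptic algebras a method that Benameur
and Nistor \cite{BN} used for pseudodifferential symbols on foliated
manifolds. Building on \cite{Br,BG}, they pass from Hochschild homology
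to homogeneous Poisson homology by a spectral sequence. They turn the
latter into longitudinal de Rham cohomology, discard the terms on
which a homogeneity vector field acts invertibly, and reduce what is
left by a Gysin sequence.

The algebras considered here are the Sklyanin algebras $Q_n(E,\tau)$,
$n\ge3$, of Odesskii and Feigin \cite{OF}. They are graded
deformations of the polynomial ring in $n$ variables that depend on an
elliptic curve $E$ and a parameter $\tau$. Their Hochschild homology
was computed, for generic parameters, by Van den Bergh \cite{VdB1}
when $n=3$ and by Tagne Pelap \cite{TP1,TP2} when $n=4$. Both
computations use the fact that the limiting Poisson bracket is a
Jacobian bracket whose Casimir elements cut out an isolated
singularity (see also \cite{Pi}). This fails for $n\ge5$, where the
Casimir elements cut out a higher secant variety of $E$. To our
knowledge the problem has remained open for every $n\ge5$, even for
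traces and even in the classical limit. The closest results concern
the Poisson cohomology of the associated projective space, which
involves a single weight. Pym and Schedler \cite{PS} computed it in
degrees at most two for odd $n$, and Hua and Polishchuk \cite{HP3}
showed that it vanishes in degree one.

We solve the problem for all $n$. Define integers $b_p$ by
$$
 b_{2j}=j+1,\qquad b_{2j+1}=j\quad(j\ge0),\qquad b_p=0\quad(p<0).
$$
For a weight $m\ge1$, put $\gamma=\gcd(n,2m)$ and $\ell=2m/\gamma$,
and for $i\ge0$ set
\begin{equation}\label{eq.main}
 \beta_i(n,m)=
 \begin{cases}
 \dfrac n\gamma\, b_{\gamma-1-i} & \text{if $n$ is odd},\\[2mm]
 \dfrac n\gamma\,(\ell-1)\,b_{\gamma-1-i}
    & \text{if $n$ is even and $i\ge1$},\\[2mm]
 n+\dfrac n\gamma\,(\ell-1)(\gamma-1)
    & \text{if $n$ is even and $i=0$}.
 \end{cases}
\end{equation}
Let also $\beta_{-1}=0$. We prove that, for every $E$ and for all
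$\tau$ outside a countable set, the algebra $A=Q_n(E,\tau)$ satisfies
$$
 \dim\HC_i(A)_m=\beta_i(n,m),\qquad
 \dim\HH_i(A)_m=\beta_i(n,m)+\beta_{i-1}(n,m)
$$
(Theorem \ref{thm.HH}). Thus $A$ has exactly $\beta_0(n,m)$ independent
traces of weight $m$. The Hochschild cohomology follows by duality
(Corollary \ref{cor.cohom}). The same formula gives the Poisson
homology of the classical limit, for every $E$ (Theorem
\ref{thm.poisson}). We do not identify the exceptional values of
$\tau$, and we do not treat the more general algebras $Q_{n,k}$ with
$k>1$.

The first four sections deal with the classical limit. In Section
\ref{sec.dR} we study a longitudinal de Rham complex on $E^m$, foliated
by the fibers of the sum map. We show that it computes the cohomology
of a configuration space with coefficients in a local system of rank
one. The two simplest local systems are treated in Section
\ref{sec.gysin}. In Section \ref{sec.can} we identify this complex with
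the Poisson complex in weight $m$. Note that the foliation depends on
the weight and is not the symplectic foliation. At that point Galois
conjugation allows us to replace $n$ by $\gamma$. In Section
\ref{sec.secant}, a second homogeneity argument shows that the secant
varieties do not contribute in positive weight, which allows us to
lower $m$ as well. Together, the two reductions lead to the cases of
Section \ref{sec.gysin}. In Section \ref{sec.HH} we prove that the
spectral sequence for Hochschild homology collapses.

Several of our tools have well known ancestors. The first homogeneity
argument is a twisted form of the proof of the logarithmic comparison
theorem \cite{CNM}. The second is modeled on Teleman's vanishing
theorem along unstable strata \cite{Te}. The Gysin complex is a form of
Vassiliev's resolution of a discriminant \cite{Va}; for the related
Betti numbers of configuration spaces of the torus, see \cite{DK}. The
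description of the algebras by symmetric theta functions is due to
Odesskii and Feigin.

The notation for the groups that we use is fixed in the following
places:
\begin{itemize}
\item the longitudinal cohomology $\cohom^p(E^m,F)_n$, in Definition
\ref{def.long};
\item the Poisson homology $\cohom^\delta_i(S)_m$ and the numbers
$h_i(n,m)$, in Definition \ref{def.poisson}.
\end{itemize}
A subscript $m$ on a homology group denotes its component of weight
$m$. All varieties are complex, and local cohomology is taken in the
algebraic category.

\section{de Rham cohomology for configuration spaces\label{sec.dR}}

Let $E=\CC/\Lambda$, let $\sigma$ be the Weierstrass sigma function of
$\Lambda$, and let $\zeta=\sigma'/\sigma$. Fix $n\ge1$. We denote by
$\xi\simeq\maO_E(n\cdot0)$ the line bundle whose sections are the
holomorphic functions that transform like $\sigma^n$. Thus, for
$\omega\in\Lambda$,
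\begin{equation}\label{eq.auto}
 f(x+\omega)=c_\omega\exp\big(n\eta(\omega)x\big)f(x),\qquad
 \zeta(x+\omega)=\zeta(x)+\eta(\omega),
\end{equation}
where the $c_\omega$ are constants and $\eta$ is additive.

Let $F$ be the foliation of $E^m$ by the fibers of the sum map
$\Sigma:E^m\to E$, and let $(\Omega^\bullet_F,d_F)$ be its complex of
holomorphic longitudinal forms. Put
$$
 \Delta=\prod_{a<b}\sigma(x_a-x_b),\qquad
 \nabla=d_F-\frac nm\,d_F\log\Delta\wedge{}.
$$
When $x_a$ is replaced by $x_a+\omega$, the form $d_F\log\Delta$
changes by $m\eta(\omega)d_Fx_a$. By \eqref{eq.auto}, $\nabla$ is
therefore a flat longitudinal connection on $\xi^{\boxtimes m}$, with
logarithmic poles along the diagonals.

The superscript ``$\alt$'' will denote the part on which the symmetric
group $\Sg_m$ acts by the sign character. An alternating form pulls
back to zero on each diagonal, so its product with $d_F(x_a-x_b)$
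vanishes along $x_a=x_b$. Hence $\nabla$ maps holomorphic alternating
forms to holomorphic alternating forms.

\begin{definition}\label{def.long}
We denote by $\cohom^p(E^m,F)_n$ the $p$th cohomology group of the
complex
$\big(\Gamma(E^m,\Omega_F^\bullet\otimes\xi^{\boxtimes m})^\alt,
\nabla\big)$.
\end{definition}

Let $N_m=\Sigma^{-1}(0)$. The quotient $N_m/\Sg_m$ is the linear system
$|m\cdot0|\simeq\PP^{m-1}$. Let $C_m\subset|m\cdot0|$ be the open set
of reduced divisors. Since $C_m$ is the complement of a hypersurface in
a projective space, its first homology group is generated by small
loops around that hypersurface. The horizontal sections of $\nabla$ are
the multiples of $\Delta^{n/m}$. After twisting by the sign character,
they define the local system $\maL_q$ of rank one on $C_m$ whose
monodromy along each of these loops is $-q$, where
$$
 q=\exp(\pi\sqrt{-1}\,n/m).
$$

We shall use homogeneity in the following form. Let $Z$ be a smooth
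closed subvariety of codimension $c$ in a smooth variety, with ideal
$I$ and normal bundle $\nu$. Let $\Theta$ be an operator on the
sections of a vector bundle $\maE$ such that
$$
 \Theta(fs)=v(f)s+f\Theta(s),
$$
where $v$ is a vector field vanishing on $Z$. Then $\Theta$ acts
$\maO_Z$-linearly on $\maE|_Z$, and $v$ acts $\maO_Z$-linearly on
$\nu^*=I/I^2$ and hence on all tensor powers of $\nu$.

\begin{lemma}\label{lem.homog}
Let $z\in Z$. Assume that the induced endomorphism of the fiber of
$\maE\otimes\det\nu\otimes\Sym^k\nu$ at $z$ is invertible for every
$k\ge0$. Then $\Theta$ is bijective on the stalk at $z$ of the local
cohomology sheaf $\mathcal H^c_Z(\maE)$.
\end{lemma}

\begin{proof}
The annihilators of the ideals $I^{k+1}$ form an exhaustive increasing
filtration of $\mathcal H_Z^c(\maE)$, which $\Theta$ preserves. The
successive quotients are naturally the bundles
$\maE|_Z\otimes\det\nu\otimes\Sym^k\nu$. On their stalks at $z$, the
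operator $\Theta$ is bijective by Nakayama's lemma.
\end{proof}

The other sheaves $\mathcal H^j_Z(\maE)$ vanish. So, if a bounded
complex carries a null-homotopic operator $\Theta$ satisfying the
hypothesis of the lemma in each degree, its local cohomology along $Z$
vanishes at $z$.

\begin{theorem}\label{thm.long}
For all $n,m\ge1$ and all $p$, we have
$$
 \dim\cohom^p(E^m,F)_n=\frac nm\,\dim\cohom^p(C_m,\maL_q).
$$
\end{theorem}

\begin{proof}
We first pass to a single leaf. Write $N=N_m$, let $\xi_N$ be the
restriction of $\xi^{\boxtimes m}$ to $N$, and put
$$
 K^\bullet=\Gamma(N,\Omega_N^\bullet\otimes\xi_N)^\alt,\qquad
 \maE^\bullet=\Sigma_*(\Omega_F^\bullet\otimes\xi^{\boxtimes m})^\alt.
$$
The differential of $\maE^\bullet$ is $\maO_E$-linear. The base change
of $\Sigma$ by the multiplication $[m]:E\to E$ is the projection
$E\times N\to E$, by means of the map
$(z,y)\mapsto(z+y_1,\dots,z+y_m)$. By \eqref{eq.auto}, this map pulls
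$\xi^{\boxtimes m}$ back to $\xi^m\boxtimes\xi_N$. Moreover, $\Delta$
does not depend on $z$. Hence
$$
 [m]^*\maE^\bullet\simeq\xi^m\otimes K^\bullet .
$$
The terms, kernels, images, and cohomology sheaves of $\maE^\bullet$
thus pull back to sums of copies of $\xi^m$. They are therefore vector
bundles with $\cohom^1=0$ and with slope $nm/m^2$. The Riemann--Roch
theorem now gives
$\dim\cohom^p(E^m,F)_n=\frac nm\dim\cohom^p(K^\bullet)$.

Let $\maK^\bullet$ be the alternating part of the direct image of
$\Omega_N^\bullet\otimes\xi_N$ on $N/\Sg_m$. Since $\xi_N$ is ample on
the abelian variety $N$, the hypercohomology of $\maK^\bullet$ is the
cohomology of $K^\bullet$. Over $C_m$, the complex $\maK^\bullet$ is the
de Rham complex of a connection with regular singularities, so it
computes $\cohom^*(C_m,\maL_q)$ by \cite{De}. It remains to show that
its local cohomology along the complement of $C_m$ vanishes.

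We stratify $N$ by the number of distinct coordinates. Let $Z$ be a
stratum of codimension $c>0$. It is smooth, and we may work on an
$\Sg_m$-invariant affine open set in which it is closed. Choose there a
vector field $v$ that vanishes on $Z$ and induces the identity on
$I/I^2$. By averaging, we may assume that $v$ is invariant. Then the
contraction $i_v$ preserves alternating forms, and
$$
 \Theta:=\nabla i_v+i_v\nabla=\Lie_v-\frac nm\,\frac{v(\Delta)}\Delta.
$$
An invariant vector field is tangent to the diagonals, so
$v(\Delta)/\Delta$ has no poles. Its value at $z\in Z$ is the number
$\mu\ge1$ of diagonals through $z$. The eigenvalues of $\Lie_v$ on the
fiber of $\Omega_N^p$ lie in $\{0,\dots,c\}$, and $v$ acts on
$\det\nu\otimes\Sym^k\nu$ by $-c-k$. All the eigenvalues occurring in
Lemma \ref{lem.homog} are thus at most $-n\mu/m<0$. So $\Theta$ is
bijective on $\mathcal H_Z^c(\Omega^p_N\otimes\xi_N)$, and hence on the
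alternating part, where it is null-homotopic. The local cohomology of
$\maK^\bullet$ along the image of each such stratum is therefore zero.
\end{proof}

\begin{corollary}\label{cor.galois}
If $\gamma=\gcd(n,2m)$, then
$\dim\cohom^p(E^m,F)_n=\frac n\gamma\dim\cohom^p(E^m,F)_\gamma$.
\end{corollary}

\begin{proof}
The values of $q$ attached to $n$ and to $\gamma$ are both primitive
roots of unity of order $2m/\gamma$. The two local systems are
therefore conjugate under a field automorphism of $\CC$, and so they
have the same Betti numbers.
\end{proof}

\section{A Gysin complex\label{sec.gysin}}

We now treat the values $q=1$ and $q=-1$, for which $\maL_q$ is,
respectively, the sign local system and the trivial one. By the
K\"unneth formula,
$$
 G:=\bigoplus_{s\ge0}\cohom^{*-s}(E^s)^\alt
$$
is the free graded-commutative algebra on $\cohom^{*-1}(E)$. We denote
its generators by $y_1,y_2,y_2',y_3$, the subscript being the degree.
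Here $y_1$ corresponds to $1$ and $y_3$ to the class of a point. For
$s\ge1$, the $s$th summand of $G$ lies in degrees $2s-1$, $2s$, $2s+1$,
where it has dimensions $s$, $2s$, $s$.

\begin{lemma}\label{lem.sign}
The groups $\cohom^*(N_m)^\alt$ and $\cohom^*(C_m,\maL_1)$ are
concentrated in degree $m-1$. The restriction
$\cohom^{m-1}(E^m)^\alt\to\cohom^{m-1}(N_m)^\alt$ is bijective.
\end{lemma}

\begin{proof}
The isogeny $E\times N_m\to E^m$ gives
$\cohom^*(E^m)^\alt\simeq\cohom^*(E)\otimes\cohom^*(N_m)^\alt$. The left
side lies in degrees $m-1$, $m$, $m+1$, which proves the statements
about $N_m$. The alternating part of the direct image of the constant
sheaf on $N_m/\Sg_m$ is the extension of $\maL_1$ by zero. So
$\cohom_c^*(C_m,\maL_1)=\cohom^*(N_m)^\alt$, and Poincar\'e duality
completes the proof.
\end{proof}

Together with $C_m$ we treat a second variety, which will appear as a
symplectic leaf. Let $M_1$ and $M_2$ be non-isomorphic line bundles of
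degree $r\ge2$ on $E$, and let $U_r\subset|M_1|\times|M_2|$ be the set
of pairs of disjoint divisors.

\begin{proposition}\label{prop.betti}
(i) We have $\dim\cohom^p(C_m)=b_p$ for $p\le m-2$.

(ii) We have $\dim\cohom^{2r-2}(U_r)=2r-1$.
\end{proposition}

\begin{proof}
In case (i) let $U=C_m$ and $P=|m\cdot0|$. In case (ii) let $U=U_r$ and
$P=|M_1|\times|M_2|$. Define $P_s\subset E^s\times P$ by the condition
$$
 D\ge2(x_1+\dots+x_s),\qquad\text{respectively}\qquad
 D_1,D_2\ge x_1+\dots+x_s .
$$
In case (i), $P_s$ is a $\PP^{m-2s-1}$-bundle over $E^s$ if $2s<m$. It
is the union of four translates of $N_s$ if $2s=m$, and it is empty if
$2s>m$. In case (ii), $P_s$ is a $(\PP^{r-s-1})^2$-bundle over $E^s$ if
$s<r$, and it is empty otherwise. Each non-empty $P_s$ is thus smooth
and projective, of dimension $\dim P-s$.

The map $P_s\to P$ is finite. Consider the alternating part of the
direct image of the constant sheaf. Its stalk is the space of
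alternating functions of $s$ multiple points of $D$, respectively of
$s$ common points of $D_1$ and $D_2$. With the simplicial coboundary,
these sheaves form a resolution of the extension by zero of the
constant sheaf on $U$. We obtain a spectral sequence of mixed Hodge
structures with $E_1^{s,k}=\cohom^k(P_s)^\alt$ that converges to
$\cohom_c^{s+k}(U)$. Since $E_1^{s,k}$ is pure of weight $k$, it
collapses at $E_2$. By Poincar\'e duality, $\cohom^*(U)$ is then the
cohomology of
$$
 \overline G=\bigoplus_{s\ge0}\cohom^{*-s}(P_s)^\alt .
$$
Up to non-zero factors, the differential of $\overline G$ consists of
the Gysin maps of the projections $P_s\to P_{s-1}$ that forget $x_s$.

Let $t$, respectively $t_1$ and $t_2$, be the hyperplane classes of $P$.
Let $e$ be the class of a point on the last factor of $E^s$, and let
$\kappa$ be the sum of the classes of the diagonals $x_a=x_s$, $a<s$.
Inside $P_{s-1}\times E$, the variety $P_s$ is the zero scheme of the
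first jet of the equation of the residual divisor, respectively of the
equations of the two residual divisors. Its class is therefore
$$
 (t+me-2\kappa)^2,\qquad\text{respectively}\qquad
 (t_1+re-\kappa)(t_2+re-\kappa).
$$
An alternating class on $E^s$ restricts to zero on the diagonals, so it
is annihilated by $\kappa$. By the projection formula, restriction of
classes therefore defines a morphism of complexes
$\rho:G[t]\to\overline G$, respectively $\rho:G[t_1,t_2]\to\overline G$.
Here the source carries the derivation that vanishes on $y_2$, $y_2'$,
and the hyperplane classes, and is given on $y_1$ and $y_3$ by
$$
 \text{(i)}\quad y_1\mapsto2mt,\quad y_3\mapsto t^2;\qquad\quad
 \text{(ii)}\quad y_1\mapsto r(t_1+t_2),\quad y_3\mapsto t_1t_2 .
$$

In case (i), the cohomology of the source is freely generated by $y_2$,
$y_2'$, and $y_3-ty_1/2m$, so its Betti numbers are the $b_p$. For
$2s<m$, the projective bundle theorem shows that $\rho$ is bijective on
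the $s$th summand in degrees less than $(2s-1)+2(m-2s)$, and this
number is at least $m$. For $2s>m$, the $s$th summand of the source
begins in degree $2s-1\ge m$. For $2s=m$, Lemma \ref{lem.sign} shows
that source and target both vanish below degree $m-1$ and that $\rho$
is injective in that degree. So $\rho$ is bijective in degrees at most
$m-2$ and injective in degree $m-1$. This proves (i).

In case (ii), the cohomology of the source is
$\CC[y_2,y_2',t_1]/(t_1^2)$. It has dimension $2j+1$ in degree $2j$ and
vanishes in odd degrees. The same count shows that $\rho$ is bijective
in degrees less than $(2s-1)+2(r-s)=2r-1$. This determines
$\cohom^p(U_r)$ for $p<2r-2$. The variety $U_r$ is affine of dimension
$2r-2$, because its complement supports a divisor of class
$r(t_1+t_2)$. Its Euler characteristic is $r^2$, since the summands of
$\overline G$ with $s\ge1$ have Euler characteristic zero. Hence
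$\dim\cohom^{2r-2}(U_r)=r^2-(r-1)^2$.
\end{proof}

\section{Canonical homology for Sklyanin brackets\label{sec.can}}

Let $V=\Gamma(E,\xi)$, a space of dimension $n$, and let $S=\Sym V$. We
regard elements of $V^{\otimes m}$ as functions of $m$ variables, and
we identify $\Sym^mV$ with the symmetric functions by averaging. By
\eqref{eq.auto}, the operator
$$
 R=\partial_x-\partial_y-n\zeta(x-y)
$$
maps antisymmetric elements of $V\otimes V$ to symmetric ones. The
{\em Sklyanin bracket} $\pi$ is the quadratic Poisson bracket on $S$
given by
\begin{equation}\label{eq.bracket}
 \{f,g\}=R\big(f(x)g(y)-g(x)f(y)\big),\qquad f,g\in V.
\end{equation}
For $n\ge3$ it is the classical limit of $Q_n(E,\tau)$; see
\cite{OF,Od} and Section \ref{sec.HH}. For $n\le2$ it is zero. Indeed,
when $n=2$ the antisymmetric elements are the multiples of
$\sigma(x-y)\sigma(x+y)$, which $R$ annihilates.

Let $\Omega^i$ be the space of polynomial $i$-forms on $V^*$. We give
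both $f$ and $df$ weight one for $f\in V$. The Koszul--Brylinski
differential \cite{Br}
$$
 \delta=i_\pi d-d\,i_\pi:\Omega^i\to\Omega^{i-1}
$$
preserves the weight and anticommutes with $d$.

\begin{definition}\label{def.poisson}
We denote by $\cohom_i^\delta(S)_m$ the homology of
$(\Omega^\bullet_m,\delta)$. For $m\ge1$, we denote by $h_i(n,m)$ the
dimension of the $i$th homology group of the quotient complex
$(\Omega^\bullet_m/d\Omega^{\bullet-1}_m,\delta)$.
\end{definition}

Let $\iota$ be the contraction with the Euler vector field. It
anticommutes with $\delta$, because $\pi$ is quadratic, and
$d\iota+\iota d=m$ on $\Omega_m$. For $m\ge1$, the complex $\Omega_m$ is
thus the direct sum of the subcomplexes $\ker\iota$ and $d\Omega_m$, and
$d$ maps the first bijectively onto the second. Hence $\ker\iota$ also
computes the numbers $h_i(n,m)$, and
\begin{equation}\label{eq.split}
 \dim\cohom_i^\delta(S)_m=h_i(n,m)+h_{i-1}(n,m).
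\end{equation}

\begin{proposition}\label{prop.star}
We have $h_i(n,m)=\dim\cohom^{m-1-i}(E^m,F)_n$.
\end{proposition}

\begin{proof}
The space $\Omega_m$ is the $m$th graded symmetric power of $V\oplus dV$.
Introduce odd variables $\epsilon_1,\dots,\epsilon_m$, and write
$f(x_a)$ and $f(x_a)\epsilon_a$ for $f$ and $df$ placed in the $a$th
factor. Averaging gives
$$
 \Omega_m\simeq
 \big(V^{\otimes m}\otimes
 {\textstyle\bigwedge}(\epsilon_1,\dots,\epsilon_m)\big)^{\Sg_m}.
$$
Under this identification, $d$ is the multiplication by
$\sum_a\epsilon_a$. Let $\iota_a=\partial/\partial\epsilon_a$, and let
$R_{ab}=-R_{ba}$ be the operator $R$ in the variables $x_a$ and $x_b$.
The operator $i_\pi$ acts on each pair of factors by
$df\,dg\mapsto\{f,g\}$. Therefore
$i_\pi=2\sum_{a<b}R_{ab}\iota_b\iota_a$ and
$$
 \delta=2\sum_{a<b}R_{ab}(\iota_b-\iota_a)
 =-2\sum_a\Big(\sum_{b\ne a}R_{ab}\Big)\iota_a .
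$$
The constant vector fields $v_a=\partial_a-\frac1m\sum_b\partial_b$ span
$F$, with the single relation $\sum v_a=0$, and
$$
 \sum_{b\ne a}R_{ab}=mv_a-n\sum_{b\ne a}\zeta(x_a-x_b)=m\nabla_{v_a}.
$$
The substitution $\epsilon_a\mapsto v_a$ thus identifies
$\Omega_m^i/d\Omega_m^{i-1}$ with the space of invariant sections of
$\xi^{\boxtimes m}\otimes\bigwedge^iF$. It turns $\delta$ into $-2m$
times the divergence operator of $\nabla$. We now contract with a
constant longitudinal volume form. Since this form is alternating,
invariant $i$-vector fields correspond to alternating $(m-1-i)$-forms,
and the divergence corresponds to $\pm\nabla$.
\end{proof}

\begin{corollary}\label{cor.values}
(i) If $\gamma=\gcd(n,2m)$, then $h_i(n,m)=\frac n\gamma h_i(\gamma,m)$.

(ii) We have $h_i(n,n)=b_{n-1-i}$ for $i\ge1$.

(iii) We have $h_i(2r,r)=0$ for $i\ge1$.
\end{corollary}

\begin{proof}
Part (i) follows from Corollary \ref{cor.galois}. In (ii) we have
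$q=-1$, and in (iii) we have $q=1$. So these follow from Theorem
\ref{thm.long}, combined with Proposition \ref{prop.betti}(i) and Lemma
\ref{lem.sign}, respectively.
\end{proof}

\section{Secant varieties and their local cohomology\label{sec.secant}}

We now let the weight vary. Assume that $n\ge3$, and let
$X\simeq\PP^{n-1}$ be the space of lines in $V^*$. The bracket descends
to $X$. The forms of weight $m$ on open cones in $V^*\smallsetminus0$
that are annihilated by $\iota$ define a complex of sheaves
$$
 \maC(m)=\big(\Omega_X^\bullet(m),\delta\big).
$$
For $m\ge1$ its terms have no higher cohomology, by Bott's formula. Its
hypercohomology in homological degree $i$ therefore has dimension
$h_i(n,m)$. By the Riemann--Roch theorem,
$\sum(-1)^i\chi(\Omega_X^i(m))$ is the top Chern number of $X$, so
\begin{equation}\label{eq.euler}
 \sum_i(-1)^ih_i(n,m)=n .
\end{equation}

Let $Y\subset X$ be the secant variety consisting of the points $[\phi]$
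such that $\phi$ vanishes on $\Gamma(\xi(-D))$ for some effective divisor
$D$ with $2\deg D<n$. We need the following known facts.

\begin{proposition}[Feigin--Odesskii]\label{prop.FO}
(i) If $n$ is odd, then $Y$ is the zero set of a Casimir element
$c\in S$ of degree $n$.

(ii) If $n=2r$, then $Y$ is the common zero set of two Casimir elements
$c_1,c_2\in S$ of degree $r$. The general fiber of
$(c_1:c_2):X\smallsetminus Y\to\PP^1$ is a symplectic leaf, isomorphic to
a variety $U_r$.
\end{proposition}

For the Casimir elements, see \cite{OF,Od,Po}. For the leaves, see
\cite{FO}, and \cite{HP1,Ch} for detailed proofs. In (ii) one identifies
$V^*$ with $\operatorname{Ext}^1(\xi,\maO_E)$. The general fiber then
consists of the extensions with a given middle term $M_1\oplus M_2$.
Such an extension amounts to a section of $M_1$ and a section of $M_2$,
each taken up to a scalar, that have no common zero.

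For $z\in X$, let $\mathfrak g_z\subset T^*_zX$ be the kernel of $\pi_z$.
It is a Lie algebra for the bracket $[df(z),dg(z)]=d\{f,g\}(z)$. An
element $df(z)\in\mathfrak g_z$ also acts on the fiber of $\maO_X(1)$ at
$z$, by $w\mapsto\{f,w\}$. The next lemma provides the element that
will play the role of a radial vector field.

\begin{lemma}\label{lem.radial}
For each $z\in Y$, there is an element of $\mathfrak g_z$ whose adjoint
action has only the eigenvalues $0$ and $n$, and which acts on the fiber
of $\maO_X(1)$ by a negative integer.
\end{lemma}

\begin{proof}
Let $z=[\phi]$, and let $D$ be a minimal effective divisor such that
$2\deg D<n$ and $\phi$ vanishes on $V_D:=\Gamma(\xi(-D))$. Put $j=\deg D$.
Then $\phi$ is a functional on $\xi|_D$ that vanishes on no non-zero
$\maO_D$-submodule. Since $\cohom^1(\xi(-2D))=0$, the map
$V_D\to\xi(-D)|_D$ is onto. By local duality there is thus $u\in V_D$,
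generating $\xi(-D)$ along $D$, such that
$$
 \phi(g)=\sum_{p\in\operatorname{supp}D}\Res_p\frac gu\,dx .
$$
We lift the points of $D$ to $\CC$ and use this formula for all functions
$g$ that are holomorphic near them. In particular, $\phi(u')=j$.

Let $f\in V_D$ and $g\in V$. Applying $\phi$ to \eqref{eq.bracket} in the
variable $x$, we obtain the following element of $V$:
\begin{equation}\label{eq.T}
 T_fg=\phi(f')g-\phi(g')f+\phi(g)f'
 +nf\cdot\phi_x\big(\zeta(x-\,\cdot\,)g(x)\big).
\end{equation}
The quadratic function $\{f,g\}$ on $V^*$ has value $\phi(T_fg)$ and
differential $2T_fg$ at $\phi$. By Cauchy's formula, near each point of
$D$ the function $\phi_x(\zeta(x-y)g(x))$ differs from $-g(y)/u(y)$ by a
holomorphic function. Hence
\begin{equation}\label{eq.value}
 \{f,g\}(\phi)=2\phi(f')\phi(g)-n\,\phi(fg/u),\qquad
 \{u,g\}(\phi)=(2j-n)\phi(g).
\end{equation}

Choose $w\in V$ with $\phi(w)=1$, and identify $\ker\phi$ with $T_z^*X$ by
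$g\mapsto d(g/w)$. The second formula in \eqref{eq.value} shows that
$u\in\mathfrak g_z$ and that $u$ acts on the fiber of $\maO_X(1)$ by
$2j-n<0$. If $g\in\mathfrak g_z$, the first formula gives $\phi(fg/u)=0$
for all $f\in V_D$. Since $f/u$ runs over $\maO_D$, it follows that
$g\in V_D$. Then \eqref{eq.T} reduces to $T_ug=jg-\phi(g')u$. Finally,
differentiating
$$
 \{u/w,g/w\}=w^{-2}\{u,g\}-w^{-3}g\{u,w\}-w^{-3}u\{w,g\}
$$
at $z$, we find that $[u,g]\equiv2jg-(2j-n)g=ng$ modulo $\CC u$. So $u$
has the required properties.
\end{proof}

\begin{proposition}\label{prop.local}
For $m\ge1$, restriction from $X$ to $X\smallsetminus Y$ induces an
isomorphism on the hypercohomology of $\maC(m)$.
\end{proposition}

\begin{proof}
The variety $Y$ is a Poisson subvariety. The singular locus of a Poisson
subvariety, and the loci in it where the rank of $\pi$ drops, are again
Poisson subvarieties. So $Y$ has a finite stratification by smooth,
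locally closed Poisson subvarieties on which $\pi$ has constant rank. It
is enough to show that the local cohomology of $\maC(m)$ along such a
stratum $Z$ vanishes at each $z\in Z$.

Let $u\in\mathfrak g_z$ be as in Lemma \ref{lem.radial}. By the Frobenius
theorem, there is a germ of holomorphic function $f$ on $X$ with
$df(z)=u$ that is constant along the symplectic leaves contained in $Z$.
Its Hamiltonian vector field vanishes on $Z$. The one-forms $\alpha$ such
that $\pi(\alpha,\cdot)$ vanishes on $Z$ form an algebraic coherent sheaf
near $z$. We can therefore choose an algebraic form $\alpha$ of this kind
that has the same first jet at $z$ as $df$. Let $v=\pi(\alpha,\cdot)$. The
same formula on $V^*\smallsetminus0$ lifts $v$ to an Euler invariant
vector field, so $\Lie_v$ acts on $\Omega_X^i(m)$. Writing $e_\alpha$ for
exterior multiplication by $\alpha$, we have
$$
 \Theta:=-(\delta e_\alpha+e_\alpha\delta)=\Lie_v-[i_\pi,e_{d\alpha}].
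$$
The last term is $\maO_X$-linear and vanishes at $z$.

Since $v$ vanishes on $Z$, its linearization maps $T_z^*X$ into the
conormal space $\nu_z^*$. Since $Z$ is Poisson,
$\nu_z^*\subset\mathfrak g_z$, and on $\mathfrak g_z$ the linearization
is the adjoint action of $u$. Thus the eigenvalues on $T_z^*X$ are
non-negative, and their sum is the eigenvalue on $\det\nu_z^*$. It
follows that all eigenvalues on the fiber of
$\Omega_X^i\otimes\det\nu\otimes\Sym^k\nu$ are at most zero. The
eigenvalue on $\maO_X(m)$ is negative. Lemma \ref{lem.homog} therefore
applies to the null-homotopic operator $\Theta$.
\end{proof}

We can now complete the computation of the Poisson homology.

\begin{theorem}\label{thm.poisson}
For every elliptic curve $E$ and all $n,m\ge1$, we have
$h_i(n,m)=\beta_i(n,m)$, where $\beta_i$ is defined in \eqref{eq.main}.
Consequently,
$$
 \dim\cohom_i^\delta(S)_m=\beta_i(n,m)+\beta_{i-1}(n,m).
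$$
\end{theorem}

\begin{proof}
The second statement follows from the first and \eqref{eq.split}. The
integers $n$ and $\gamma$ have the same parity, and
$\beta_i(n,m)=\frac n\gamma\beta_i(\gamma,m)$. By Corollary
\ref{cor.values}(i), we may thus assume that $n$ divides $2m$. For
$n\le2$ the bracket is zero, and the only values that can be non-zero are
$$
 h_0(1,m)=1,\qquad h_0(2,m)=m+1,\qquad h_1(2,m)=m-1 .
$$
These agree with \eqref{eq.main}. Let now $n\ge3$. We shall use the
identity
\begin{equation}\label{eq.sum}
 \sum_{p=0}^{2j}(-1)^pb_p=2j+1 .
\end{equation}
It shows that the numbers $\beta_i$ satisfy \eqref{eq.euler}, so it
suffices to treat $i\ge1$. Note also that $\delta$ commutes with
multiplication by Casimir elements.

Assume that $n$ is odd, so that $n$ divides $m$. Over $X\smallsetminus Y$,
multiplication by a power of $c$ is an isomorphism $\maC(n)\to\maC(m)$.
Proposition \ref{prop.local} and Corollary \ref{cor.values}(ii) then give
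$h_i(n,m)=h_i(n,n)=b_{n-1-i}$.

Assume that $n=2r$, so that $m=r\ell$. The map
$(c_1:c_2):X\smallsetminus Y\to\PP^1$ is affine. The direct image of
$\maC(0)$ is a bounded $\maO_{\PP^1}$-linear complex of quasi-coherent
sheaves, and the direct image of $\maC(r\ell)$ is its twist by
$\maO(\ell)$. Let $\maP_i$ be its homology sheaves. By Proposition
\ref{prop.local}, for all $i$ and all $\ell\ge1$,
\begin{equation}\label{eq.P}
 h_i(n,r\ell)=\dim\cohom^0(\PP^1,\maP_i(\ell))
 +\dim\cohom^1(\PP^1,\maP_{i+1}(\ell)).
\end{equation}
The resolution of the diagonal of $\PP^1$ presents $\maP_i(2)$ as the cone
of a map
$$
 \mathrm R\Gamma(\maP_i(1))\otimes\maO(-1)\longrightarrow
 \mathrm R\Gamma(\maP_i(2))\otimes\maO .
$$
So \eqref{eq.P} shows that the sheaves $\maP_i$ are coherent.

Take $\ell=1$ in \eqref{eq.P} and use Corollary \ref{cor.values}(iii). For
$i\ge2$, the sheaf $\maP_i(1)$ has no cohomology, so $\maP_i$ is a sum of
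copies of $\maO(-2)$. The sheaf $\maP_1(1)$ has no sections, so $\maP_1$ is
a sum of line bundles of degree at most $-2$. Take next $\ell=2$ and use
Corollary \ref{cor.values}(ii). We find that $\maO(-2)$ occurs exactly
$b_{n-1-i}$ times in $\maP_i$, for every $i\ge1$.

Let $k$ be the number of remaining summands of $\maP_1$. The Euler
characteristic \eqref{eq.euler} does not depend on $\ell$, so
$\sum(-1)^i\rk\maP_i=0$. By \eqref{eq.sum}, this means that
$$
 \rk\maP_0=n-1+k .
$$
On the other hand, the fiber of $\maP_0$ at a general point is the
quotient of the ring of functions on the affine symplectic variety $U_r$
by the span of all brackets. By symplectic duality \cite{Br}, this
quotient is $\cohom^{2r-2}(U_r)$. Its dimension is $n-1$, by Proposition
\ref{prop.betti}(ii). Hence $k=0$, and \eqref{eq.P} gives
$h_i(n,r\ell)=(\ell-1)b_{n-1-i}$ for $i\ge1$.
\end{proof}

\section{Homology of Sklyanin algebras\label{sec.HH}}

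Let $n\ge3$. For $\tau\in\CC$, let $\mu_\tau:V\otimes V\to\Sym^2V$ be the map
that sends $\Phi$ to the symmetrization of
$$
 \Phi(x+\tau,y-\tau)\,\frac{\sigma(x-y-n\tau)}{\sigma(x-y)} .
$$
It is onto outside a discrete set of values of $\tau$ that does not contain
$0$. For $\tau$ outside a countable set, the Sklyanin algebra is
$$
 Q_n(E,\tau)=TV/(\ker\mu_\tau),
$$
where $TV$ is the tensor algebra; see \cite{OF} and \cite[Section 2]{Od}.
By Tate and Van den Bergh \cite{TV}, it is a Koszul, Artin--Schelter
regular algebra of dimension $n$ with the same Hilbert series as $S$.

Expanding at $\tau=0$, with $\tau=\hbar$, we thus obtain a graded flat
deformation $A_\hbar$ of $S$ over $\CC[[\hbar]]$. For antisymmetric $\Phi$
we have $\mu_\hbar\Phi=\hbar R\Phi+O(\hbar^2)$, so the classical limit of
$A_\hbar$ is the bracket \eqref{eq.bracket}. The filtration by powers of
$\hbar$ gives a spectral sequence for the Hochschild homology of
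$A_\hbar[\hbar^{-1}]$ whose $E^2$-term is given by the Poisson homology
\cite{Br}. To prove that it collapses, we need the following consequence of
Theorem \ref{thm.poisson}. For odd $n$ it also follows from \cite{PS}.

\begin{lemma}\label{lem.arc}
Let $\pi_\hbar=\pi+O(\hbar)$ be a quadratic Poisson bracket on $S$ with
coefficients in $\CC[[\hbar]]$. Then, in each degree and weight, the
Poisson homology of $\pi_\hbar$ over $\CC((\hbar))$ has the same dimension
as that of $\pi$ over $\CC$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm.poisson}, $\cohom_n^\delta(S)_n\ne0$, so the constant
volume form is a $\delta$-cycle. Contraction with it identifies the Poisson
cohomology of degree $i$ and weight zero with $\cohom^\delta_{n-i}(S)_n$.
For $i=1$ and $i=2$, these spaces have dimensions $1$ and $2$. Hence the
stabilizer of $\pi$ in $PGL(V)$ is finite, and the scheme $\maZ$ of
quadratic Poisson brackets on $S$ has a tangent space of dimension
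$(n^2-1)+2$ at $\pi$.

We vary the two generators of $\Lambda$, choose a basis of $V$ that depends
holomorphically on them, and let $PGL(V)$ act. This gives a holomorphic map
from a manifold of dimension $n^2+1$ to $\maZ$. We claim that its fiber over
$\pi$ is countable. The bracket determines $E$ up to isomorphism
\cite[Section 2.2]{HP2}, and replacing $\Lambda$ by $\lambda\Lambda$ replaces
$\pi$ by a bracket isomorphic to $\lambda^{-1}\pi$. It is thus enough to show
that only finitely many multiples of $\pi$ are isomorphic to $\pi$.
Otherwise, there would be a traceless endomorphism $\theta$ of $V$ with
$\theta\cdot\pi=\pi$. Consider the operators
$$
 f(x)\longmapsto\exp(-\eta(\omega)x)\,f(x+\omega/n),\qquad\omega\in\Lambda .
$$
They define the irreducible projective representation of $\Lambda/n\Lambda$
on $V$, and they preserve $\pi$ because their tensor squares commute with
$R$. The average of the conjugates of $\theta$ under this group is zero, by
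Schur's lemma. So $\pi=0$, which contradicts \eqref{eq.value}. This proves
the claim.

Our map is therefore finite near the base point, and its image has
dimension $n^2+1$ at $\pi$. It follows that $\maZ$ is smooth at $\pi$ and that
all nearby brackets are isomorphic to Sklyanin brackets. By Theorem
\ref{thm.poisson}, the rank of $\delta$ in each degree and weight is then
constant near $\pi$. Its minors of larger size vanish in the local ring of
$\maZ$ at $\pi$, and hence along the formal arc $\pi_\hbar$. The rank cannot
drop along this arc, so it is unchanged.
\end{proof}

\begin{theorem}\label{thm.HH}
Let $n\ge3$ and let $E$ be a complex elliptic curve. For all $\tau$ outside a
countable set, the algebra $A=Q_n(E,\tau)$ satisfies
$$
 \dim\HH_i(A)_m=\beta_i(n,m)+\beta_{i-1}(n,m),\qquad
 \dim\HC_i(A)_m=\beta_i(n,m)
$$
for all $i\ge0$ and $m\ge1$. In weight zero, its homology groups are those of
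$\CC$.
\end{theorem}

\begin{proof}
We use the formality theorems for the polynomial ring. They are
$GL(V)$-equivariant and hence respect the weight. By Kontsevich's theorem
\cite{Ko}, $A_\hbar$ is isomorphic, as a graded deformation, to the canonical
quantization of $\hbar\pi_\hbar$ for some quadratic Poisson bracket
$\pi_\hbar=\pi+O(\hbar)$. By Shoikhet's theorem \cite{Sh}, the Hochschild
complex of this quantization is quasi-isomorphic to the Koszul--Brylinski
complex of $\hbar\pi_\hbar$. Lemma \ref{lem.arc} then gives
\begin{equation}\label{eq.collapse}
 \dim_{\CC((\hbar))}\HH_i(A_\hbar[\hbar^{-1}])_m=\dim\cohom_i^\delta(S)_m .
\end{equation}
In other words, the spectral sequence collapses at $E^2$.

Fix $m$. The components of weight at most $m$ of the algebras
$TV/(\ker\mu_\tau)$ form holomorphic vector bundles over a connected open
subset of $\CC$ that contains $0$ and has countable complement. The
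normalized Hochschild complex in weight $m$ is a finite complex of vector
bundles over this set. Outside a discrete subset, its homology has the
generic dimension, which is the left side of \eqref{eq.collapse}. Taking the
union of the exceptional sets over all $m$ and using Theorem
\ref{thm.poisson}, we obtain the first formula.

For a graded algebra in characteristic zero, Connes' exact sequence breaks up
in positive weight into short exact sequences
$$
 0\to\HC_{i-1}(A)_m\to\HH_i(A)_m\to\HC_i(A)_m\to0,
$$
see \cite[Section 4.1]{Lo}. The second formula follows by induction on $i$.
The statement in weight zero holds because $A_0=\CC$.
\end{proof}

\begin{corollary}\label{cor.cohom}
For $A$ as in Theorem \ref{thm.HH}, the space of traces of weight $m\ge1$ has
dimension $\beta_0(n,m)$. The Hochschild cohomology is given by
$$
 \HH^i(A,A)_k\simeq\HH_{n-i}(A)_{k+n}.
$$
\end{corollary}

\begin{proof}
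The traces of weight $m$ form the dual of $\HH_0(A)_m$. Since $A$ is Koszul
and Artin--Schelter regular, Van den Bergh duality \cite{VdB2} provides a
graded automorphism $\psi$ such that
$\HH^i(A,M)_k\simeq\HH_{n-i}(A,A_\psi\otimes_AM)_{k+n}$ for all graded
bimodules $M$. Take $M=A_{\psi^{-1}}$ and $i=k=0$. Since $\HH_n(A)_n\ne0$, the
element $1$ is central in $M$. Hence $\psi$ is the identity.
\end{proof}

\begin{example}
For $n=3$ and $n=4$, Theorem \ref{thm.HH} gives for $\HH_0(A)$ the Hilbert
series
$$
 \frac{(1+t)^3}{1-t^3}\qquad\text{and}\qquad\frac{1+4t+2t^2}{(1-t^2)^2},
$$
in agreement with \cite{VdB1} and \cite{TP2}. The value $h_1(4,3)=4$ has a
classical explanation. The variety $C_3$ is the complement of the dual curve
of a smooth plane cubic, which is a sextic with nine cusps. By Theorem
\ref{thm.long} and Proposition \ref{prop.star}, this value says that
$\cohom^1(C_3,\maL_q)$ has dimension three when the monodromy is a primitive
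sixth root of unity. This matches the Alexander polynomial $(t^2-t+1)^3$ of
that sextic.

The first new case is $n=5$. The dimensions of
$\HH_0(A)_m,\dots,\HH_5(A)_m$ are
$$
 (3,4,3,2,1,1)\quad\text{if }5\mid m,\qquad
 (5,5,0,0,0,0)\quad\text{otherwise}.
$$
For every odd $n$ the dimensions are periodic in $m\ge1$, with period $n$. For
every even $n$ the number of traces grows linearly with $m$.
\end{example}

\end{document}
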